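# Paired-forest schemes of every order without loss of derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alama Bronsard, Bruned and Schratz introduced schemes for the spectrum $\mathbb E|u_k(\tau)|^2$ of a dispersive equation with Gaussian data. Their local error estimate is formal, and the regularity it needs grows with the order. For semilinear equations we prove that the exactly integrated paired-forest scheme has local error $O(\tau^{r+2})$, for every $r$, as soon as $\sum|v_k|^2\log^{1+\delta}(e+|k|)<\infty$. This holds in every dimension, for every polynomial nonlinearity, and uniformly over all real dispersion relations. No solution is assumed to exist: we prove that the Picard series converges almost surely under the same condition, and that this fails for $\delta=0$. We also determine the sharp regularity required by the original scheme for cubic NLS.

## 1. Introduction

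### Setting

On $\mathbb T^d$, with normalised measure, consider

$$i\partial_tu+\omega(D)u=\mu(D)\,p(u,\bar u),\qquad u(0)=\phi=\sum_{k\in\mathbb Z^d}v_k\eta_ke^{ikx}.\tag{1}$$

Here $\omega:\mathbb Z^d\to\mathbb R$ is arbitrary, $|\mu|\le1$, and $p=\sum_{a+a'\le\kappa}c_{a,a'}u^a\bar u^{a'}$ with $\kappa\ge2$. We allow both models of [ABS].

* *Complex data:* the $\eta_k$ are independent standard complex Gaussians.
* *Real data:* $v_{-k}=\bar v_k$, $\eta_{-k}=\bar\eta_k$, $\eta_0$ is a standard real Gaussian, and the variables are otherwise independent.

Put $\nu=(\kappa-1)/2$ and

$$\|v\|_\delta^2=\sum_k|v_k|^2\log^{1+\delta}(e+|k|).$$

This norm is finite if $v\in H^s$ for some $s>0$. Its finiteness for some $\delta>0$ is the classical Paley–Zygmund condition for boundedness of $\phi$ [K].

Let $u^{(n)}$ be the sum of the terms with exactly $n$ time integrals in the iteration of Duhamel's formula. Set

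$$D^h_k(\tau)=\sum_{n+n'=h}\mathbb E\Big[\overline{u^{(n)}_k(\tau)}\,u^{(n')}_k(\tau)\Big],\qquad W^r=\sum_{h=0}^{r+1}D^h .$$

Then $W^r$ is a sum over the paired forests of [ABS], with all time integrals evaluated exactly. Formula (4) below makes it explicit.

### Previous results

The scheme worked out in [ABS] is the Taylor polynomial of degree $r+1$ of $W^r$ in $\tau$. The main theorem there assumes a deterministic existence time. It gives a formal error $O(\tau^{r+2})$ containing frequency weights and the expectation of a polynomial in the unknown solution. For cubic NLS and KdV, the authors obtain errors $\tau^2$ for $H^1$ data and $\tau^3$ for $H^2$ data.

De Suzzoni and Tzvetkov [dST] justified the exactly integrated second-order expansion in a weakly nonlinear regime. They treat BBM in $H^s$ with $s>3/8$, KP-II and KdV with $s>2$, and KP-I with $s>3$. Deng and Hani [DH] control expansions of high order for cubic NLS in the kinetic limit, with Schwartz profiles. Pathwise integrators [BS] also pay for order with derivatives. For instance, the recent method of [LWW] has global order three for one-dimensional cubic NLS with $H^2$ data.

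Near $L^2$, equation (1) is in general supercritical, so even existence is an issue. Deng, Nahmod and Yue [DNY] used random tensors to prove almost sure local well-posedness of Wick-ordered NLS with the profile $v_k=\langle k\rangle^{-s-d/2}$, $s>-1/(\kappa-1)$. Their exceptional probability is $Ce^{-\tau^{-\theta}}$ with $\theta$ small. For that equation and profile they reach lower regularity than we do. Theorem 1 instead covers arbitrary profiles, dispersion relations and polynomials.

### New results

Throughout, $0<\delta\le1$ and $\|v\|_\delta\le B$. In Theorems 1 and 2, the positive constants $c,C,\tau_0$ depend only on $d,\kappa,p,\delta,B$. In particular they do not depend on $\omega$, $\mu$ or $r$.

**Theorem 1 (existence).** For $0<\tau\le\tau_0$ there is an event $G_\tau$ with
$$\mathbb P(G_\tau^c)\le\exp(-c\tau^{-1/\nu})$$
on which $\sum_nu^{(n)}$ converges absolutely in
$$X_\tau=C([0,\tau];L^2)\cap L^\kappa([0,\tau];L^\infty).$$
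Its sum is the unique solution of (1) in $X_\tau$. Hence the maximal existence time $T^*$ in this class is almost surely positive.

The solution may blow up off $G_\tau$, so the spectrum needs a convention. The result does not depend on the convention chosen. Let $\tilde u$ be any $L^2$-valued random variable with

$$\tilde u=u(\tau)\ \text{ on }G_\tau,\qquad \mathbb E\|\tilde u\|_2^4\le M^4,$$

and put $V_k(\tau)=\mathbb E|\tilde u_k|^2$. The choice $\tilde u=u(\tau)\mathbf 1_{G_\tau}$ is always allowed, with $M\le C$. For mass-conserving equations such as NLS, so is $\tilde u=u(\tau)\mathbf 1_{T^*>\tau}$. If moreover $T^*>\tau$ almost surely, as in [ABS], then $V_k(\tau)=\mathbb E|u_k(\tau)|^2$.

**Theorem 2 (main theorem).** For all integers $r\ge0$ and all $0<\tau\le\tau_0$,

$$\sum_{k\in\mathbb Z^d}\big|V_k(\tau)-W^r_k(\tau)\big|\le(1+M^2)\big(C\,(r+2)^\nu\,\tau\big)^{r+2}.$$

In particular, the choice $r+2=\lfloor(eC\tau)^{-1/\nu}\rfloor$ gives an error $O(\exp(-c\tau^{-1/\nu}))$.

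From now on $M$ is bounded independently of $\tau$. For $1\le m\le r+2$, let $W^{r,m}$ be the scheme that keeps $D^h$ for $h<m$ and replaces the other terms of $W^r$ by their Taylor polynomials of degree $r+1$. Thus $W^{r,1}$ is the scheme of [ABS], and $W^{r,r+2}=W^r$.

**Theorem 3.** Suppose that $|\omega(k)|\lesssim\langle k\rangle^\sigma$ with $\sigma>0$, and that $v\in H^{\sigma(r+2-m)/2}$. Then
$$\|V(\tau)-W^{r,m}(\tau)\|_{\ell^1}=O(\tau^{r+2}).$$
For complex data, $W^{r,1}=W^{r,2}$.

For cubic NLS, $i\partial_tu+\Delta u=|u|^2u$, we also improve on [ABS] with a scheme that uses only convolutions.

**Corollary 4.** Let $\rho_k=|v_k|^2$. For cubic NLS on $\mathbb T^d$ and $v\in H^s$ with $0<s\le2$,

$$V_k(\tau)=\rho_k+D^1_k+\chi\tau^2\Big(\sum_{k_1-k_2+k_3=k}\rho_{k_1}\rho_{k_2}\rho_{k_3}-\|\rho\|_{\ell^1}^2\rho_k\Big)+O_{\ell^1}(\tau^{2+s}).$$

For complex data, $\chi=2$ and $D^1=0$. For real data, $\chi=6$ and

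$$D^1_k=\rho_k\sum_{|l|\ne|k|}\rho_l\,\frac{1-\cos\big(2\tau(|k|^2-|l|^2)\big)}{|k|^2-|l|^2}.\tag{2}$$

So $H^1$ data give $\tau^3$ and $H^2$ data give $\tau^4$, one order more than [ABS] in each case.

**Theorem 5 (sharpness).**

1. Theorem 1 is false for $\delta=0$.
2. For $\kappa=3$, the exponent $1/\nu$ in Theorem 1 cannot be increased.
3. Consider cubic NLS with real data, and let $0<s<r+1$. There is $v\in H^s$ such that no polynomial $P$ satisfies $V_0(\tau)=P(\tau)+O(\tau^{r+2})$.

For this equation, Theorems 3 and 5 show that $H^{r+1}$ is the exact Sobolev threshold for the scheme of [ABS]. Theorem 2 removes all $r+1$ derivatives.

**Scope.** As in [ABS], these are one-step estimates. The scheme $W^r$ is in general more expensive than its Taylor polynomial; see Section 5.3. Unbounded multipliers $\mu$ cannot be allowed in this generality, since $\mu=|k|^\alpha$, $p=iu$ gives a backward heat equation. KdV is treated separately in Section 7.

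**Method.** We reveal the Gaussians one frequency block at a time and double the size of the controlled trees at each step. Conditioning on low frequencies is an idea from [Br, DNY]. Unrevealed blocks are measured in weighted Wiener chaos norms, of the kind used in white noise analysis. These norms are almost multiplicative, and translation invariance gives them a Bernstein inequality that involves only the revealed frequencies. No dispersive estimate is used.

## 2. Trees and forests

Let $S(t)=e^{it\omega(D)}$ and $\mathcal IF(t)=-i\int_0^tS(t-s)\mu(D)F(s)\,ds$. Assume $\tau\le1$.

A *tree* is either a leaf $\bullet$ or a vertex with ordered children,
$$T=[T_1,\dots,T_a;T_{a+1},\dots,T_{a+a'}],\qquad 0\le a+a'\le\kappa.$$
Define

$$u_\bullet=S(t)\phi,\qquad u_T=\mathcal I\big(u_{T_1}\cdots u_{T_a}\,\overline{u_{T_{a+1}}\cdots u_{T_{a+a'}}}\big).$$

Let $n(T)$ be the number of vertices, not counting leaves. Let $\ell(T)$ be the number of leaves, and put $|T|=n(T)+\ell(T)$. Then $\ell(T)\le(\kappa-1)n(T)+1$. Writing trees in prefix notation shows that at most $C_0^m$ trees have $|T|\le m$, where $C_0=C_0(\kappa)$. If $c_T$ is the product of the coefficients $c_{a,a'}$ over the vertices, then
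$$u^{(n)}=\sum_{n(T)=n}c_Tu_T.$$

Suppose first that $v$ has finite support. Expanding in Fourier series gives

$$u_T(t,x)=\sum_{k_1,\dots,k_\ell}K_T(t,\mathbf k)\prod_{i=1}^\ell(v_{k_i}\eta_{k_i}e^{ik_ix})^{\pm},\qquad K_T=t^n\gamma_T(\mathbf k)\int_{\Delta_T}e^{it\Theta_T(y,\mathbf k)}dy.$$

The superscript $\pm$ indicates a possible conjugation, and $|\gamma_T|\le1$. The set $\Delta_T\subset[0,1]^n$ consists of the rescaled vertex times compatible with the tree. The phase is
$$\Theta_T=\sum_z\pm(y_{z'}-y_z)\,\omega(k_z).$$
Here $z$ runs over all nodes, $z'$ is the parent of $z$, and $k_z$ is a signed sum of leaf frequencies. Leaves have time $0$, and the parent of the root has time $1$.

We have $|K_T|\le t^n$. In Wick's theorem, each nonvanishing pair leaves one free frequency $l$, with weight $|v_l|^2$. Hence for every integer $q\ge1$,

$$\mathbb E|u_T(t,x)|^{2q}\le(2q\ell-1)!!\;t^{2qn}\,\|v\|_{\ell^2}^{2q\ell}.\tag{3}$$

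If one leaf is restricted to $|k|>K$, the same argument gains a factor $\sum_{|k|>K}|v_k|^2$. So for $v\in\ell^2$, the trees of the truncated data are Cauchy in every $L^{2q}(\Omega\times\mathbb T^d)$, uniformly in $t$. They also converge in $L^2(\Omega;C_tL^2_x)$, because $\mathcal I$ maps $L^1_tL^2_x$ to $C_tL^2_x$. The limits satisfy the recursion and (3).

A *paired forest* $F$ is a pair of trees together with a pairing of their leaves. By Wick's theorem,

$$D^h_k(\tau)=\tau^h\sum_F\sum_{\mathbf l}\gamma_F(k,\mathbf l)\prod_i|v_{l_i}|^2\int_{\Delta_F}e^{i\tau\Theta_F(y,\mathbf l)}dy.\tag{4}$$

The first sum is over the finitely many forests with $h$ vertices, and $\mathbf l$ has one frequency per pair. The domain $\Delta_F$ is the product of the two domains, and $\Theta_F$ is the difference of the two phases. The coefficient $\gamma_F$ is bounded, and for each $\mathbf l$ it is nonzero for at most one $k$. Thus (4) converges absolutely in $\ell^1_k$ and holds for all $v\in\ell^2$.

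The phase is affine in $y$, and $\Delta_F$ is a finite union of simplices. The integrals are therefore elementary: they are sums of divided differences of the exponential.

## 3. A simultaneous bound for all trees

Give $[0,\tau]$ the measure $dt/\tau$, and write $Y=L^\kappa_tL^\infty_x$ and $Z=L^\infty_tL^2_x$.

**Proposition 6.** There is $C=C(d,\kappa,\delta)$ with the following property. For $0<\tau\le1$ and $R\ge1$, with probability at least $1-e^{-R^2}$,

$$\|u_T\|_Y\le C^{|T|}\,\tau^{n(T)}(RB)^{\ell(T)}\qquad\text{for every tree }T.\tag{5}$$

Unlike (3), this bound contains no factorial. Until the last step of the proof we assume that $v$ has finite support.

### 3.1 Blocks and norms

Let $\epsilon=\delta/4$, and let $A=A(d,\kappa,\delta)\ge2e\kappa$ be a large constant. For $j\ge0$ put

$$N_j=\big\lceil\exp\big(2^{(1-\epsilon)j}\big)\big\rceil,\qquad b_j^2=AR^2\,2^{(1+\epsilon)j}.$$

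Block $0$ is $\{|k|\le N_0\}$, and block $j\ge1$ is $\{N_{j-1}<|k|\le N_j\}$. The Gaussians in different blocks are independent.

The $\ell^2$ norm $\sigma_j$ of $v$ on block $j$ is at most $2^{-(j-1)(1-\epsilon)(1+\delta)/2}B$. Since $(1-\epsilon)(1+\delta)\ge1+2\epsilon$,

$$\Lambda:=\sum_jb_j\sigma_j\le CRB.\tag{6}$$

For $j\ge-1$, let $\mathbb E_j$ denote integration over the blocks $i>j$, and put $|F|_j=(\mathbb E_j|F|^2)^{1/2}$. Let $\Pi^i_a$ be the projection onto the $a$-th Wiener chaos of block $i$, with the other variables frozen. For a finitely supported multi-index $\mathbf s=(s_i)_{i>j}$, put

$$\Pi_{\mathbf s}=\prod_{i>j}\Pi^i_{s_i},\qquad w(\mathbf s)=\prod_{i>j}\frac{b_i^{s_i}}{\sqrt{s_i!}}.$$

For a mixed Lebesgue norm $X$ in $(t,x)$, define

$$[F]_{j,X}=\sum_{\mathbf s}w(\mathbf s)\,\big\|\,|\Pi_{\mathbf s}F|_j\,\big\|_X.$$

This random variable depends only on the blocks $i\le j$, and it is unchanged by conjugating $F$. It equals $\|F\|_X$ if $F$ depends only on those blocks.

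A *field of degree at most $\ell$* is a function
$$F(t,x)=f\big(t,(e^{ikx}\eta_k)_k\big),$$
where $f(t,\cdot)$ is a polynomial of degree at most $\ell$ in finitely many variables and their conjugates, with coefficients continuous in $t$. By Section 2, $u_T$ is a field of degree at most $\ell(T)$.

The map $\eta_k\mapsto e^{ikx}\eta_k$ acts orthogonally on each block, so it commutes with $\Pi^i_a$ and $\mathbb E_j$. These operators therefore preserve fields and do not increase the degree.

### 3.2 Three lemmas

**Lemma 7 (Bernstein inequality).** Let $F$ be a field of degree at most $\ell$, where $\ell\ge1$. For $j\ge0$ and every integer $q\ge1$,

$$\sup_x|F(t,x)|_j^{2q}\le(5q\ell N_j)^d\int_{\mathbb T^d}|F(t,x)|_j^{2q}\,dx.$$

In particular, $[F]_{j,Y}\le(5\ell N_j)^{d/2}[F]_{j,Z}$.

*Proof.* The field $\mathbb E_j|F|^2$ has degree at most $2\ell$ and involves only the $\eta_k$ with $|k|\le N_j$. Its $q$-th power is therefore a nonnegative trigonometric polynomial in $x$, of degree at most $2q\ell N_j$ in each coordinate. It has at most $(5q\ell N_j)^d$ Fourier coefficients, each bounded by its mean. For the last claim, take $q=1$ and apply this to each $\Pi_{\mathbf s}F$. ∎

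**Lemma 8 (products).** Let $F_1,\dots,F_h$ be fields of degrees at most $\ell_1,\dots,\ell_h$, where $1\le h\le\kappa$. Then

$$[\mathcal I(F_1\cdots F_h)]_{j,Z}\le\tau\exp\Big(b_{j+1}^{-2}\sum_{i<i'}\ell_i\ell_{i'}\Big)\,[F_1]_{j,Z}\prod_{i\ge2}[F_i]_{j,Y}.$$

*Proof.* Take fields $F,G$ of degrees at most $\ell,\ell'$. Freeze $(t,x)$ and the blocks $i\le j$. Write $\Pi_{\mathbf s}F=I_{\mathbf s}(f)$ and $\Pi_{\mathbf s'}G=I_{\mathbf s'}(g)$ as multiple Wiener integrals, with kernels symmetric within each block. By the Itô isometry,
$$w(\mathbf s)\,|I_{\mathbf s}(f)|_j=\|f\|\prod_ib_i^{s_i},$$
where $\|f\|$ is the Hilbert–Schmidt norm.

The product formula [N, Prop. 1.1.3], applied in each block, reads

$$I_{\mathbf s}(f)I_{\mathbf s'}(g)=\sum_{\mathbf r}\Big(\prod_ir_i!\binom{s_i}{r_i}\binom{s_i'}{r_i}\Big)I_{\mathbf s+\mathbf s'-2\mathbf r}(f\tilde\otimes_{\mathbf r}g).$$

The symmetrised contractions satisfy $\|f\tilde\otimes_{\mathbf r}g\|\le\|f\|\|g\|$. Also $r!\binom sr\binom{s'}r\le(ss')^r/r!$. So the $\mathbf r$-th term $H_{\mathbf r}$ satisfies

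$$w(\mathbf s+\mathbf s'-2\mathbf r)\,|H_{\mathbf r}|_j\le\Big(\prod_i\frac{(s_is_i'/b_i^2)^{r_i}}{r_i!}\Big)\,w(\mathbf s)|\Pi_{\mathbf s}F|_j\;w(\mathbf s')|\Pi_{\mathbf s'}G|_j.$$

The bracket does not depend on $(t,x)$. Its sum over $\mathbf r$ is at most
$$\exp\Big(\sum_{i>j}s_is_i'/b_i^2\Big)\le\exp(\ell\ell'/b_{j+1}^2).$$
Take norms and sum over $\mathbf r,\mathbf s,\mathbf s'$. Whenever $X,X',X''$ are related by Hölder's inequality, we obtain

$$[FG]_{j,X}\le e^{\ell\ell'/b_{j+1}^2}\,[F]_{j,X'}[G]_{j,X''}.$$

Iterating bounds $[F_1\cdots F_h]_{j,L^1_tL^2_x}$.

Finally, $\mathcal I$ commutes with $\Pi_{\mathbf s}$, and $S(t)\mu(D)$ is a contraction on Hilbert-valued $L^2_x$. Minkowski's inequality gives $[\mathcal IF]_{j,Z}\le\tau[F]_{j,L^1_tL^2_x}$. ∎

**Lemma 9 (revealing a block).** Let $j\ge0$, and let $F$ be a field of degree at most $2^j$. Then

$$\mathbb P\big([F]_{j,Y}>[F]_{j-1,Y}\big)\le2^j\,(5b_j^2\,2^jN_j)^d\,e^{-b_j^2/(4e)}.$$

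*Proof.* For $\mathbf s=(s_i)_{i>j}$ and $0\le a\le2^j$, put $F_{a,\mathbf s}=\Pi^j_a\Pi_{\mathbf s}F$ and

$$\Xi_a=\sum_{\mathbf s}w(\mathbf s)\big\||F_{a,\mathbf s}|_j\big\|_Y,\qquad \xi_a=\sum_{\mathbf s}w(\mathbf s)\big\||F_{a,\mathbf s}|_{j-1}\big\|_Y.$$

Then $\xi_a$ depends only on the blocks $i<j$, and

$$[F]_{j,Y}\le\sum_a\Xi_a,\qquad [F]_{j-1,Y}=\sum_a\frac{b_j^a}{\sqrt{a!}}\,\xi_a,\qquad \Xi_0=\xi_0.$$

Fix $a\ge1$ and let $q=\lfloor b_j^2/(2ea)\rfloor$. Since $b_j^2\ge Aa$, we have $\kappa\le q\le b_j^2$ and $aq\ge b_j^2/(4e)$.

Gaussian hypercontractivity [J, Ch. 5] states that $\|H\|_{L^{2q}}\le(2q-1)^{a/2}\|H\|_{L^2}$ for a polynomial $H$ of degree at most $a$. By Minkowski's inequality it also holds for Hilbert-valued $H$. Apply it in block $j$, with values in $L^2$ of the later blocks:

$$\mathbb E_{j-1}|F_{a,\mathbf s}(t,x)|_j^{2q}\le(2q)^{aq}\,|F_{a,\mathbf s}(t,x)|_{j-1}^{2q}.$$

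By Lemma 7,

$$\mathbb E_{j-1}\sup_x|F_{a,\mathbf s}|_j^{2q}\le(5q2^jN_j)^d(2q)^{aq}\sup_x|F_{a,\mathbf s}|_{j-1}^{2q}.$$

Now use Minkowski's inequality in $t$, which is allowed since $2q\ge\kappa$, and then in $\mathbf s$. This gives

$$\mathbb E_{j-1}\Xi_a^{2q}\le(5q2^jN_j)^d(2q)^{aq}\,\xi_a^{2q}.$$

The conditional Markov inequality and $a!\le a^a$ yield

$$\mathbb P\Big(\Xi_a>\frac{b_j^a}{\sqrt{a!}}\xi_a\Big)\le(5q2^jN_j)^d\Big(\frac{2qa}{b_j^2}\Big)^{aq}\le(5b_j^22^jN_j)^de^{-b_j^2/(4e)}.$$

Sum over $1\le a\le2^j$. ∎

### 3.3 Proof of Proposition 6

**Step 1: the good event.** Let $G$ be the event that

$$[u_T]_{j,Y}\le[u_T]_{j-1,Y}\qquad\text{for all }j\ge0\text{ and all }|T|\le2^j.\tag{7}$$

We have $b_j^2\ge AR^22^j$, $\log N_j\le2^j+1$ and $4e<12$. So for $A$ large, Lemma 9 gives

$$\mathbb P(G^c)\le\sum_jC_0^{2^j}2^j(5b_j^22^jN_j)^de^{-b_j^2/(4e)}\le\sum_je^{-b_j^2/12}\le e^{-R^2}.$$

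**Step 2: the induction hypothesis.** Define $\lambda_0=0$ and

$$\lambda_{j+1}=\lambda_j+d\,2^{-j-1}\log(5\cdot2^{j+1}N_j)+2^{-\epsilon j}.$$

The increments are summable, so $\lambda_j\le\lambda_\infty(d,\delta)<\infty$. We claim that on $G$, for every $j\ge0$,

$$[u_T]_{j,Y}\le e^{\lambda_j|T|}\,\tau^{n(T)}\Lambda^{\ell(T)}\qquad\text{whenever }|T|\le2^j.\tag{$H_j$}$$

There are two trees of size one. For the leaf, (7) gives $[u_\bullet]_{0,Y}\le[u_\bullet]_{-1,Y}=\Lambda$. For the childless vertex, $u_T=\mathcal I(1)$ is deterministic and bounded by $\tau$. This proves $(H_0)$.

**Step 3: an $L^2$ bound for trees twice as large.** Assume $(H_j)$. We prove by induction on $|T|$ that

$$[u_T]_{j,Z}\le\exp\Big(\frac{\ell(T)^2}{2b_{j+1}^2}\Big)\,e^{\lambda_j|T|}\tau^{n(T)}\Lambda^{\ell(T)}\qquad\text{for }|T|\le2^{j+1}.\tag{8}$$

This is clear for the childless vertex. For the leaf, the $L^2_x$ norms in question do not depend on $t$, so $[u_\bullet]_{j,Z}\le[u_\bullet]_{j,Y}$ and $(H_j)$ applies.

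Otherwise, list the children as $T_1,\dots,T_h$ with a largest one first, and put $\ell_i=\ell(T_i)$. For $i\ge2$ we have $|T_i|\le|T|/2\le2^j$. Apply Lemma 8, using (8) for $T_1$ and $(H_j)$ for the other children. Since
$$\tfrac12\ell_1^2+\sum_{i<i'}\ell_i\ell_{i'}\le\tfrac12\ell(T)^2,$$
this gives (8) for $T$.

**Step 4: closing the induction.** Let $2^j<|T|\le2^{j+1}$. Then

$$(5\cdot2^{j+1}N_j)^{d/2}\exp\Big(\frac{\ell(T)^2}{2b_{j+1}^2}\Big)\le e^{(\lambda_{j+1}-\lambda_j)|T|}.$$

So Lemma 7 and (8) give
$$[u_T]_{j,Y}\le e^{\lambda_{j+1}|T|}\tau^{n(T)}\Lambda^{\ell(T)}.$$
For $|T|\le2^j$ the same bound follows from $(H_j)$. Now (7) at level $j+1$ gives $(H_{j+1})$.

For a fixed tree and $j$ large, $[u_T]_{j,Y}=\|u_T\|_Y$. Together with (6), this proves (5) for finitely supported $v$.

**Step 5: general $v$.** Let $Q(v)$ be the supremum over $T$ of the left side of (5) divided by the right side. Let $v^K=v\mathbf 1_{|k|\le K}$. Along a subsequence, almost surely, every tree of $v^K$ converges in $C_tL^2_x$ to the corresponding tree of $v$. The $Y$ norm is lower semicontinuous for this convergence, so $Q(v)\le\liminf Q(v^K)$. By Fatou's lemma,
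$$\mathbb P(Q(v)>1)\le\liminf\mathbb P(Q(v^K)>1)\le e^{-R^2}.\qquad∎$$

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

We have $\|u_\bullet\|_Z\le\|u_\bullet\|_Y$. For a tree with children $T_i$, Hölder's inequality gives $\|u_T\|_Z\le\tau\prod_i\|u_{T_i}\|_Y$. So (5) also controls the $Z$ norms. Summing over the trees with $n$ vertices, on the event (5),

$$\|u^{(n)}\|_Y+\|u^{(n)}\|_Z\le C_1R\,(C_1\tau R^{\kappa-1})^n.$$

Choose $R=(2C_1\tau)^{-1/(\kappa-1)}$, which is at least $1$ for small $\tau$. Let $G_\tau$ be the event (5) for this $R$. Then $\mathbb P(G_\tau^c)\le e^{-c\tau^{-1/\nu}}$, and on $G_\tau$

$$\|u^{(n)}\|_Y+\|u^{(n)}\|_Z\le C_1R\,2^{-n}.\tag{9}$$

Thus $u=\sum u^{(n)}$ converges absolutely in $X_\tau$. We may then expand $p(u,\bar u)$ as an absolutely convergent series in $L^1_tL^\infty_x$. The recursion for trees gives $u=S(t)\phi+\mathcal Ip(u,\bar u)$.

Uniqueness follows from Gronwall's lemma and

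$$\|p(u,\bar u)-p(u',\bar u')\|_2\le C(1+\|u\|_\infty+\|u'\|_\infty)^{\kappa-1}\|u-u'\|_2.$$

Letting $\tau\to0$ shows that $T^*>0$ almost surely. ∎

We may also arrange that $T^*>\tau$ on $G_\tau$: halve $\tau_0$, replace $G_\tau$ by $G_\tau\cap G_{2\tau}$, and adjust the constants.

### Proof of Theorem 2

Use (3) with $q=2$, the bound $\ell\le2\nu n+1$, and the count of trees. With the convention $0^0=1$,

$$a_n:=\|u^{(n)}(\tau)\|_{L^4(\Omega;L^2)}\le C_2\,(C_2\tau n^\nu)^n.$$

Let $C_3=e^\nu C_2$, and let $L$ be the largest integer with $C_3\tau(2L)^\nu\le\frac12$. For small $\tau$, $L$ is comparable to $\tau^{-1/\nu}$. Put $U=\sum_{n\le L}u^{(n)}(\tau)$. Then $\|U\|_{L^4(\Omega;L^2)}\le2C_2$.

On $G_\tau$, (9) gives $\|u(\tau)-U\|_2\le C_1R2^{-L}$. In particular, $u(\tau)\mathbf 1_{G_\tau}$ has a bounded fourth moment, as claimed in the introduction. On $G_\tau^c$ we use Hölder's inequality. Altogether,

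$$\|\tilde u-U\|_{L^2(\Omega;L^2)}\le C_1R2^{-L}+(M+2C_2)\,\mathbb P(G_\tau^c)^{1/4}\le C(1+M)e^{-c\tau^{-1/\nu}}.$$

Write $N=r+2$. By Cauchy–Schwarz and the inequality $e^{-y}\le(\nu N/y)^{\nu N}$,

$$\sum_k\big|V_k-\mathbb E|U_k|^2\big|\le C(1+M^2)e^{-c\tau^{-1/\nu}}\le(1+M^2)(C\tau N^\nu)^N.\tag{10}$$

*Case $N\le L$.* Every term of $W^r_k$ occurs in $\mathbb E|U_k|^2$, so

$$\sum_k\big|\mathbb E|U_k|^2-W^r_k\big|\le\sum_{\substack{n,n'\le L\\ n+n'\ge N}}a_na_{n'}\le C_2^2\sum_{h=N}^{2L}(h+1)(C_2\tau h^\nu)^h.$$

Since $(h/N)^N\le e^h$,

$$(C_2\tau h^\nu)^h\le(C_3\tau N^\nu)^N(C_3\tau h^\nu)^{h-N}\le(C_3\tau N^\nu)^N2^{N-h}.$$

The sum is therefore at most $(C\tau N^\nu)^N$. Together with (10), this proves the claim.

*Case $N>L$.* Now $\tau N^\nu\ge c$. We have $\|V\|_{\ell^1}\le M^2$ and
$$\|W^r\|_{\ell^1}\le C_2^2\sum_{h<N}(h+1)(C_2\tau N^\nu)^h.$$
For $C$ large, the sum of these two bounds is at most $(1+M^2)(C\tau N^\nu)^N$. ∎

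## 5. Taylor-expanded schemes and implementation

### 5.1 Proof of Theorem 3

For $\beta>0$ and real $y$,

$$\Big|e^{iy}-\sum_{0\le a<\beta}\frac{(iy)^a}{a!}\Big|\le2|y|^\beta.$$

Let $P^{h,\beta}$ be the polynomial in $\tau$ obtained by making this replacement in (4). We have $|\Theta_F|\le C_h\max_i\langle l_i\rangle^\sigma$, and each $\mathbf l$ contributes to at most one $k$. Hence

$$\|D^h-P^{h,\beta}\|_{\ell^1}=O(\tau^{h+\beta})\qquad\text{if }v\in H^{\sigma\beta/2}.\tag{11}$$

By definition,
$$W^{r,m}=\sum_{h<m}D^h+\sum_{h=m}^{r+1}P^{h,\,r+2-h}.$$
The error bound follows from (11) and Theorem 2.

For complex data, each pair joins a factor $\eta_l$ to a factor $\bar\eta_l$. Consider a forest with one vertex, at time $y$. The phases of two paired children of that vertex cancel. The remaining child has frequency $k$. Hence
$$\pm\Theta_F=(1-y)\omega(k)+y\,\omega(k)-\omega(k)=0.$$
So $D^1$ equals its Taylor polynomial, and $W^{r,1}=W^{r,2}$. ∎

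### 5.2 Proof of Corollary 4

By Theorem 2, $V=\rho+D^1+D^2+D^3+O_{\ell^1}(\tau^4)$.

Let $z=S(t)\phi$. Then
$$D^1_k=2\,\mathrm{Im}\int_0^\tau\mathbb E\big[\overline{z_k}\,(|z|^2z)_k\big]\,dt.$$
For complex data the expectation is $2\|\rho\|_{\ell^1}\rho_k$, which is real. For real data there is one more pairing, which adds $\rho_k\sum_l\rho_le^{2it(|k|^2-|l|^2)}$. This gives (2).

For NLS, the coefficients in (4) satisfy $\gamma_F\in i^h\mathbb R$. Since $D^h$ is real, we may take real parts term by term. Then $D^2$ involves only $\cos(\tau\Theta_F)$, and $D^3$ only $\sin(\tau\Theta_F)$. For $0<s\le2$ we have $|\cos y-1|\le2|y|^s$ and $|\sin y|\le|y|^{s/2}$. As in (11),

$$D^2=D^2|_{\omega=0}+O_{\ell^1}(\tau^{2+s}),\qquad D^3=O_{\ell^1}(\tau^{3+s/2})=O_{\ell^1}(\tau^{2+s}).$$

For $\omega=0$ we have $u^{(n)}=(-i\tau|\phi|^2)^n\phi/n!$. By stationarity, $D^2|_{\omega=0}$ is the sequence of Fourier coefficients of

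$$-\frac{\tau^2}2\,\mathbb E\Big[\phi(x)\overline{\phi(0)}\,\big(|\phi(x)|^2-|\phi(0)|^2\big)^2\Big].$$

Put $\Gamma(x)=\sum\rho_ke^{ikx}$ and $\Gamma_0=\|\rho\|_{\ell^1}$. By Wick's theorem the expectation equals

* $12\Gamma_0^2\Gamma-2(4\Gamma_0^2\Gamma+2|\Gamma|^2\Gamma)$ for complex data;
* $30\Gamma_0^2\Gamma-2(9\Gamma_0^2\Gamma+6\Gamma^3)$ for real data.

In both cases the displayed function is $\chi\tau^2(|\Gamma|^2-\Gamma_0^2)\Gamma$. ∎

For real data, the coefficient of $\tau^2\|\rho\|_{\ell^1}^2\rho_k$ is thus $-6$. The arXiv version of [ABS] prints $-36$, which is incompatible with conservation of mass.

### 5.3 Implementation

By (4), truncating $v$ to $|k|\le K$ changes $W^r$ by at most $C_r\sum_{|k|>K}|v_k|^2$ in $\ell^1$. After truncation, the scheme of Corollary 4 costs $O((K^d+K^2)\log K)$ operations, because (2) is a one-dimensional convolution in the integer $|k|^2$.

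For general $r$, the finite sum (4) need not factor into convolutions. It can still be evaluated in physical space by sampling, again with no loss of derivatives.

Write $u_T(\tau)=\tau^{n(T)}\int_{[0,1]^{n(T)}}u_T^y\,dy$, where $u^y_T$ has its vertex times frozen and vanishes for $y\notin\Delta_T$. Each $u_T^y$ requires $O(|T|)$ FFTs. Draw $\phi$ and independent uniform times, and form

$$\zeta_k=|v_k|^2+\sum_{1\le n(T)+n(T')\le r+1}\bar c_Tc_{T'}\,\tau^{n(T)+n(T')}\,\overline{u^y_{T,k}}\,u^{y'}_{T',k}.$$

Then $\mathbb E\zeta_k=W^r_k$. As in (4), $\mathbb E_\phi|u^y_{T,k}|^2\le g_k$, where $g$ does not depend on $y$ and $\|g\|_{\ell^1}\le C_r$. By hypercontractivity and Cauchy–Schwarz, $\zeta_k$ has standard deviation at most $C_r\tau g_k$.

The mean of $J$ samples therefore has expected $\ell^1$ error at most $C_r\tau J^{-1/2}$. Taking $J\ge\tau^{-2r-2}$ preserves the order, with a number of FFTs independent of $K$.

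## 6. Proof of Theorem 5

**Parts 1 and 2.** Take $d=1$, $\omega(k)=k$, $\mu=1$ and $p=i|u|^2u$. The equation is $\partial_tu=\partial_xu+|u|^2u$.

Suppose $u\in L^3([0,\tau]\times\mathbb T)$ satisfies Duhamel's formula. For almost every $x$, the function $f(t)=u(t,x-t)$ solves $f'=|f|^2f$. Thus
$$|f(t)|^2=\frac{|\phi(x)|^2}{1-2t|\phi(x)|^2},$$
which forces $\|\phi\|_\infty^2\le1/(2\tau)$.

For part 1, let $v_{\pm2^j}=1/(j\log j)$ for $j\ge2$, and $v_k=0$ otherwise. Then $\|v\|_0<\infty$, but $\sum|v_k\eta_k|=\infty$ almost surely. By Sidon's theorem, a bounded function with lacunary spectrum has summable Fourier coefficients. So $\phi$ is almost surely unbounded, and there is no solution on any time interval.

For part 2, take $\phi=\eta_0$. The solution blows up before time $\tau$ whenever $|\eta_0|^2>1/(2\tau)$. This has probability at least $e^{-C/\tau}$, and here $\nu=1$.

**Part 3.** Choose $\beta$ with $s+1<\beta<r+2$. Let $\rho_0=1$, let $\rho_{\pm2^je_1}=4^{-j(\beta-1)}$ for $j\ge0$, and let $\rho_k=0$ otherwise. Then $v=\sqrt\rho$ lies in $H^{s'}$ for all $s'<\beta-1$. By (2),

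$$D^1_0(\tau)=2\sum_{j\ge0}4^{-j\beta}\big(\cos(2\cdot4^j\tau)-1\big).$$

Apply (11) with an exponent $s'$ satisfying $\max(0,\beta-2)<s'<\beta-1$. It shows that each $D^h_0$ with $h\ge2$ is a polynomial plus $o(\tau^\beta)$.

Suppose $V_0$ were a polynomial plus $O(\tau^{r+2})$. By Theorem 2, $D^1_0$ would then be a polynomial plus $o(\tau^\beta)$. For every large $J$, its $J$-th forward difference at $0$ with step $\tau$ would be $o(\tau^\beta)$.

At $\tau=\pi/(2\cdot4^n)$ this difference equals

$$2\sum_{j\ge0}4^{-j\beta}\,\mathrm{Re}\,\big(e^{i\pi4^{j-n}}-1\big)^J.$$

The terms with $j>n$ vanish. The modulus of the sum is therefore at least

$$2\cdot4^{-n\beta}\Big(2^J-\sum_{a\ge1}4^{a\beta}(\pi4^{-a})^J\Big).$$

For $J$ large this is at least $4^{-n\beta}$ for all $n$, which is comparable to $\tau^\beta$. This is a contradiction. ∎

## 7. KdV

The second example of [ABS] is $\partial_tu+\partial_x^3u=\frac12\partial_x(u^2)$ with real data. Here every order is reached at $L^2$, at the price of using more forests. Unlike the results above, this is a short consequence of known deterministic estimates. By Galilean invariance the mean does not affect $|u_k|$ for $k\ne0$, so we take $v_0=0$.

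**Proposition 10.** There is $\theta>0$ such that for every $v\in\ell^2$ and $N\ge2$,
$$\sum_k\big|\mathbb E|u_k(\tau)|^2-W^{N-2}_k(\tau)\big|=O(\tau^{\theta N}).$$

*Proof.* Bourgain [Bo] constructs spaces $\mathcal B_\tau$, $0<\tau\le1$, of mean-zero functions, uniformly embedded in $C([0,\tau];L^2)$. For some $\theta>0$ they satisfy

$$\|S(t)f\|_{\mathcal B_\tau}\le C\|f\|_2,\qquad\Big\|\int_0^tS(t-s)\partial_x(FG)\,ds\Big\|_{\mathcal B_\tau}\le C\tau^\theta\|F\|_{\mathcal B_\tau}\|G\|_{\mathcal B_\tau}.$$

The resulting solutions are global and conserve the $L^2$ norm.

Summing over binary trees gives $\|u^{(n)}\|_{\mathcal B_\tau}\le C\|\phi\|_2\,\varepsilon^n$, where $\varepsilon=C\tau^\theta\|\phi\|_2$. It follows that

$$\sum_k\Big||u_k(\tau)|^2-\sum_{n+n'<N}\overline{u^{(n)}_k}u^{(n')}_k\Big|\le C_N\|\phi\|_2^2\,\varepsilon^N.$$

Indeed, for $\varepsilon\le\frac12$ the series converges to $u$. For $\varepsilon>\frac12$ we bound each term separately and use conservation of the norm. Now take expectations. ∎
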